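\documentclass[12pt]{article}

\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\SD}{SD}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\newcommand{\nid}{\noindent}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Gb}{\overline{\mathbf{G}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gb}{\overline{\mathfrak{g}}}
\newcommand{\Oc}{\mathcal{O}}

\begin{document}

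\title{\textbf{Isospectral locally symmetric manifolds via traces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\nid We give a short proof of McReynolds' theorem that the symmetric space of any non-compact simple Lie group covers arbitrarily many closed manifolds that are isospectral and pairwise non-isometric. Our manifolds are congruence covers indexed by additive subgroups of a finite field, and a congruence for traces recovers the subgroup from the manifold up to a scalar. One argument serves for all groups. It also gives super-polynomial growth in the volume and isospectral towers.
\end{abstract}

\nid keywords: \emph{congruence subgroup, Killing form, Sunada's method, symmetric space.}\smallskip

\nid MSC code: 58J53, 22E40, 11F06

\section{Introduction and main results}

\nid Two closed Riemannian manifolds are called \emph{isospectral} when their Laplacians have the same eigenvalues with the same multiplicities. We recall only the constructions that bear on this article. Vign\'eras \cite{Vigneras} found non-isometric isospectral hyperbolic manifolds in dimensions two and three, and Sunada \cite{Sunada} showed how to obtain isospectral covers from finite groups. Spatzier \cite{Spatzier} combined Sunada's method with strong approximation to obtain locally symmetric pairs for groups of large absolute rank, while Brooks, Gornet, and Gustafson \cite{BGG} obtained families of surfaces of any size. The general statement is the following theorem of McReynolds \cite{McR}, and our purpose is to prove it simply.\smallskip

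\nid Throughout, $G$ is any non-compact simple Lie group and $X$ is its symmetric space. An \emph{$X$--manifold} is a Riemannian manifold whose universal cover is $X$.

\begin{thm}\label{Main}
For every $n$ there are $n$ closed $X$--manifolds that are pairwise isospectral and pairwise non-isometric.
\end{thm}

\nid The difficulty is to show that the covers given by Sunada's method are not isometric. In \cite{McR} the covers come from Heisenberg subgroups of finite groups of Lie type. Most of them are shown to be distinct by means of a bound of Belolipetsky and Lubotzky \cite[\S 5]{BLub} on the number of congruence subgroups that are conjugate under the commensurator. The groups $\SO(n,1)$ of small dimension need a second argument, which uses large non-arithmetic lattices and Margulis' commensurator theorem. The later quantitative work of Belolipetsky and Linowitz \cite{BLin} also rests on Heisenberg groups and on \cite{BLub}, and it omits type $\mathrm{A}_1$.\smallskip

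\nid Here the covers are told apart directly, by traces modulo $p^4$ (Proposition \ref{Distinct}). The proof of Theorem \ref{Main} uses no commensurators, no rigidity theorems, and no division into cases. Apart from Sunada's theorem, it needs only Borel's cocompact lattices, strong approximation, and basic facts on reduction modulo $p$.\smallskip

\nid The other theorems of \cite{McR} follow quickly, in slightly stronger forms. Let $\SD_X(t)$ be the largest size of a family of closed, pairwise isospectral, pairwise non-isometric $X$--manifolds of volume at most $t$.

\begin{thm}\label{Growth}
For each $r>0$, the inequality $\SD_X(t)\geq t^r$ holds for all sufficiently large $t$.
\end{thm}

\nid Hyperbolic spaces admit a better bound, due to \cite{BGG} in the case of surfaces.

\begin{thm}\label{HypGrowth}
If $X$ is a real hyperbolic space or the complex hyperbolic plane, there is $D>0$ such that $\SD_X(t)\geq t^{D\log t}$ for all sufficiently large $t$.
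\end{thm}

\nid In \cite{McR} these two bounds are stated along a sequence of volumes. Outside type $\mathrm{A}_1$, an explicit bound stronger than Theorem \ref{Growth} is given in \cite{BLin}. Theorem \ref{HypGrowth} is the only place where we need non-arithmetic lattices. The last result concerns towers; the case $n=2$ is in \cite{McR}, and Linowitz \cite{Linowitz} has larger families of towers for certain other pairs of covers built from quaternion algebras.

\begin{thm}\label{Towers}
There is a closed $X$--manifold that has, for every $n$, a family of $n$ infinite towers of finite covers whose members at each stage are pairwise isospectral and pairwise non-isometric.
\end{thm}

\paragraph{Notation.}

We write $\g$ for the Lie algebra of $G$, always regarded as a real Lie algebra, and $N$ for its dimension. Thus $\g$ is also the Lie algebra of $\Isom(X)$. A \emph{subspace} of a finite field $\F_q$ of characteristic $p$ means an $\F_p$--subspace. Two subspaces $V,W$ are \emph{proportional} if $V=cW$ for some $c$ in $\F_q^\times$.

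\section{Sunada's method}

\nid This section contains the finite group theory that we need.

\paragraph{1. Sunada's theorem.}

Two subgroups of a finite group $Q$ are \emph{almost conjugate} if there is a bijection between them that takes each element to one of its $Q$--conjugates.

\begin{thm}[Sunada \cite{Sunada}]\label{SunadaThm}
Let $M$ be a closed Riemannian manifold and let $Q$ be a finite quotient of $\pi_1(M)$. The covers of $M$ defined by the preimages of two almost conjugate subgroups of $Q$ are isospectral.
\end{thm}

\paragraph{2. Subspaces of finite fields.}

Our almost conjugate subgroups come from the following observation.

\begin{lemma}\label{Subspaces}
Let $q=p^m$ with $p$ and $m$ odd, and let $0<k<m$.
\begin{itemize}
\item[(a)] Any two $k$--dimensional subspaces of $\F_q$ are related by a bijection of the form $v\mapsto t_v^2v$, with each $t_v$ in $\F_q^\times$.
\item[(b)] There are at least $p^{k(m-k)-m}$ pairwise non-proportional $k$--dimensional subspaces of $\F_q$.
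\end{itemize}
\end{lemma}

\begin{proof}
As $m$ is odd, a non-square of $\F_p$ remains a non-square in $\F_q$. Multiplication by it preserves each subspace and exchanges the non-zero squares with the non-squares. So every $k$--dimensional subspace contains $(p^k-1)/2$ elements of each kind, and (a) follows. For (b), the graphs of linear maps $\F_p^k\to\F_p^{m-k}$ give $p^{k(m-k)}$ subspaces, and each is proportional to fewer than $p^m$ subspaces.
\end{proof}

\paragraph{3. Broad plan.}

For a suitable arithmetic lattice $\Gamma$, the congruence quotient $\Gamma(p)/\Gamma(p^2)$ is a Lie algebra over $\F_q$. It contains a line $\F_qe$ on which conjugation realizes multiplication by every non-zero square. The subgroups $Ve$, for $V$ a subspace of $\F_q$, then give isospectral covers. The isometry class of the cover determines $V$ up to proportionality, because the numbers $\tr\bigl((\Ad\gamma-1)(\Ad\delta-1)\bigr)$ detect the Killing form.\smallskip

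\nid Several ingredients have appeared before. Leininger, McReynolds, Neumann, and Reid \cite[\S\S 2--4]{LMNR} used subspaces of affine groups, and of the Lie algebra inside $\mathrm{PSL}(2)$ at level $\mathfrak{p}^2$, to build length equivalent and eigenvalue equivalent covers. The use of large residue fields to get many covers comes from \cite{BGG} and \cite{McR}, and inert primes in real cyclotomic fields are used for this purpose in \cite{BLin}. Katz and McReynolds \cite{KM} recognize subgroups of principal congruence subgroups of $\SL(2)$ by trace congruences, in order to prove spectral rigidity. The step that we have not seen elsewhere is Proposition \ref{Distinct}.

\section{Lattices in non-compact simple Lie groups}

\nid We recall Borel's lattices and record three properties of their congruence subgroups.

\paragraph{1. The field.}

Fix a prime $\ell\geq 11$ with $\ell\equiv 3 \pmod 4$. The field $F=\Q(\cos(2\pi/\ell))\subset\R$ is totally real, of odd degree $m=(\ell-1)/2$. Let $\Oc$ be its ring of integers. If a prime $p$ is a primitive root modulo $\ell$, then $p\Oc$ is a prime ideal and $\Oc/p\Oc=\F_q$ with $q=p^m$. We write $\Oc_p$ for the localization of $\Oc$ at this ideal.

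\paragraph{2. The lattice.}

By Borel \cite[\S 3]{Borel}, every real semisimple Lie algebra has a $\Q$--form that is stable under a Cartan involution. Let $\mathfrak{k}\oplus\mathfrak{s}$ be the Cartan decomposition of such a form of $\g$. Choose a positive $u$ in $F$ whose other conjugates are negative, and set
\[ \g_F=F\mathfrak{k}\oplus\sqrt{u}\,F\mathfrak{s}\subset\g. \]
This is an $F$--form of $\g$, and at every other real place of $F$ it becomes the compact dual of $\g$. Let $\G\subset\SL_d$ be the simply connected semisimple $F$--group with Lie algebra $\g_F$. It is almost simple over $F$, since $\g$ is simple. The group $\G(\R)$ maps onto the identity component of $\Isom(X)$ with finite kernel.\smallskip

\nid Since the other conjugates of $\G$ are compact, $\G$ is anisotropic over $F$ and $\G(\Oc)$ is a cocompact lattice in $\G(\R)$; see \cite{Borel} or \cite[Ch.~4]{PR}. Fix $i\geq 1$ and put
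\[ \Gamma=\set{\gamma\in\G(\Oc)~:~\gamma\equiv 1 \bmod 3^i}. \]
(One may take $i=1$ until Section \ref{TowerSection}.) By Minkowski's lemma $\Gamma$ is torsion free. Hence it embeds in $\Isom(X)$, and $M=\Gamma\backslash X$ is a closed $X$--manifold with fundamental group $\Gamma$.

\paragraph{3. Reduction modulo $p$.}

Let $p>3$ be a prime that is a primitive root modulo $\ell$. With finitely many exceptions, the closure $\mathcal{G}$ of $\G$ in $\SL_d$ over $\Oc_p$ is smooth, and its reduction $\Gb$ is a connected semisimple group over $\F_q$ \cite[\S 3.9]{Tits}. The Lie algebras of $\mathcal{G}$ and $\Gb$ are then
\[ L=\g_F\cap\Mat(d,\Oc_p), \qquad \gb=L/pL\subset\Mat(d,\F_q). \]
The Killing form of $\g_F$ is non-degenerate, so with finitely many further exceptions the Killing form $\kappa$ of $\gb$ is non-degenerate too. We call the remaining primes \emph{good}. This notion does not depend on $i$, and by Dirichlet's theorem there are infinitely many good primes. Fix one.\smallskip

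\nid The Strong Approximation Theorem \cite[Theorem 7.12]{PR} states that if a simply connected, almost $F$--simple group is non-compact at some archimedean place, then its $F$--points are dense in its finite adelic points. Together with Hensel's lemma, this shows that
\begin{equation}\label{Onto}
\Gamma\longrightarrow\mathcal{G}(\Oc/p^j\Oc) \quad\text{is surjective for every } j\geq 1.
\end{equation}
Let $\Gamma(p^j)$ be the kernel. For $\gamma=1+p^jx$ in $\Gamma(p^j)$, define the \emph{leading term} $s_j(\gamma)$ to be $x \bmod p$. Finally, for $\gamma,\delta$ in $\Gamma$ set
\[ B(\gamma,\delta)=\tr\bigl((\Ad\gamma-1)(\Ad\delta-1)\bigr), \]
where the trace is taken on $\g$. The function $B$ is symmetric. It takes values in $\Oc_p$, because $\Ad\Gamma$ preserves $L$ and an $\Oc_p$--basis of $L$ is a real basis of $\g$.

\begin{lemma}\label{Local}
Let $Q=\Gamma/\Gamma(p^2)$.
\begin{itemize}
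\item[(a)] The map $s_j$ is a homomorphism from $\Gamma(p^j)$ onto $\gb$ with kernel $\Gamma(p^{j+1})$. In particular, $s_1$ identifies $\gb$ with a normal subgroup of $Q$.
\item[(b)] There is a non-zero $e$ in $\gb$ such that $ve$ and $t^2ve$ are conjugate in $Q$ for all $v$ in $\F_q$ and $t$ in $\F_q^\times$.
\item[(c)] If $\gamma\in\Gamma(p)$ and $\delta\in\Gamma(p^2)$, then
\[ B(\gamma,\delta)\equiv p^3\,\kappa\bigl(s_1(\gamma),s_2(\delta)\bigr) \pmod{p^4}. \]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The kernel of $\mathcal{G}(\Oc/p^{j+1}\Oc)\to\mathcal{G}(\Oc/p^j\Oc)$ is $1+p^j\gb$, so this follows from (\ref{Onto}).\smallskip

\nid (b) Conjugation by $Q$ on $\gb$ is the adjoint action of $\Gamma/\Gamma(p)=\Gb(\F_q)$. By Lang's theorem \cite[\S 6.2]{PR}, $\Gb$ has a Borel subgroup and a maximal torus inside it, both defined over $\F_q$. Frobenius permutes the positive coroots, so their sum $\lambda$ is a cocharacter defined over $\F_q$. Each simple root pairs with $\lambda$ to give $2$. Hence the weight $2$ space of $\lambda$ in $\gb$ is non-zero, and any non-zero $e$ in it satisfies $\Ad(\lambda(t))(ve)=t^2ve$.\smallskip

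\nid (c) If $\gamma=1+p^jx$ and $z\in L$, then $\gamma z\gamma^{-1}\equiv z+p^j[x,z]$ modulo $p^{j+1}$. Thus $\Ad\gamma-1$ is $p^j$ times an endomorphism of $L$ that reduces to $\ad s_j(\gamma)$. Multiply the cases $j=1$ and $j=2$ and take the trace.
\end{proof}

\section{Proof of Theorem \ref{Main}}

\nid Fix $e$ as in Lemma \ref{Local}(b). To each subspace $V$ of $\F_q$ we attach a group and a finite cover of $M$:
\[ \Gamma_V=\set{\gamma\in\Gamma(p)~:~s_1(\gamma)\in Ve}, \qquad M_V=\Gamma_V\backslash X. \]
Note that $\Gamma_V$ contains $\Gamma(p^2)$ and that $s_1(\Gamma_V)=Ve$.

\paragraph{1. The covers are isospectral.}

\begin{prop}\label{Isospectral}
If $V$ and $W$ have the same dimension, then $M_V$ and $M_W$ are isospectral.
\end{prop}

\begin{proof}
By Lemmas \ref{Subspaces}(a) and \ref{Local}(b), the subgroups $Ve$ and $We$ of $Q$ are almost conjugate. Their preimages are $\Gamma_V$ and $\Gamma_W$, so Theorem \ref{SunadaThm} applies.
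\end{proof}

\paragraph{2. The covers are distinct.}

\begin{prop}\label{Distinct}
Let $V,W$ be non-zero proper subspaces of $\F_q$. If $M_V$ and $M_W$ are isometric, then $V$ and $W$ are proportional.
\end{prop}

\begin{proof}
Identify $\F_q$ with $p^3\Oc_p/p^4\Oc_p$ by multiplication by $p^3$. For a subspace $U$ and an element $\delta$ of $\Gamma_U$, consider the set
\[ S_U(\delta)=\set{B(\gamma,\delta) \bmod p^4~:~\gamma\in\Gamma_U}\subset\Oc_p/p^4\Oc_p. \]
If $\delta$ lies in $\Gamma(p^2)$, then Lemma \ref{Local}(c) gives
\begin{equation}\label{Deep}
S_U(\delta)=\kappa\bigl(e,s_2(\delta)\bigr)\,U.
\end{equation}
If it does not, then $s_1(\delta)\neq 0$. Let $\gamma$ run over $\Gamma(p^2)$, so that $s_2(\gamma)$ runs over all of $\gb$. Since $\kappa$ is non-degenerate, Lemma \ref{Local}(c) with $\gamma$ and $\delta$ exchanged gives
\begin{equation}\label{Shallow}
S_U(\delta)\supset\F_q.
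\end{equation}

\nid An isometry from $M_V$ to $M_W$ lifts to an element $g$ of $\Isom(X)$ with $g\Gamma_Vg^{-1}=\Gamma_W$. Conjugation by $g$ conjugates the operators $\Ad\gamma$ by the linear map $\Ad g$ of $\g$, and so it preserves $B$. Therefore $S_W(g\delta g^{-1})=S_V(\delta)$ for all $\delta$ in $\Gamma_V$.\smallskip

\nid As $\kappa$ is non-degenerate and $s_2$ is onto, we may choose $\delta$ in $\Gamma(p^2)$ with $\kappa(e,s_2(\delta))=1$. Put $\delta'=g\delta g^{-1}$. By (\ref{Deep}) we have $S_W(\delta')=S_V(\delta)=V$. Since $V\neq\F_q$, it follows from (\ref{Shallow}) that $\delta'$ lies in $\Gamma(p^2)$. Applying (\ref{Deep}) to $\delta'$, we get
\[ V=\kappa\bigl(e,s_2(\delta')\bigr)\,W. \]
The scalar is non-zero because $V\neq 0$.
\end{proof}

\paragraph{3. Proof of Theorem \ref{Main}.}

Take $\ell=11$, so that $m=5$, and take a good prime $p\geq n$. By Lemma \ref{Subspaces}(b) with $k=2$, the field $\F_q$ contains at least $p^{2\cdot 3-5}=p$ pairwise non-proportional planes $V$. The closed $X$--manifolds $M_V$ are pairwise isospectral by Proposition \ref{Isospectral} and pairwise non-isometric by Proposition \ref{Distinct}. \qed

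\section{Isospectral growth}

\nid For Theorem \ref{Growth} we enlarge the field. For Theorem \ref{HypGrowth} we keep the subspaces and change the lattice.

\paragraph{Proof of Theorem \ref{Growth}.}

Put $k=(m-1)/2$ and $a=k(m-k)-m$. Since $a$ is quadratic in $m$, we can fix $\ell$ so large that $a>3mNr$. This fixes $M$. For each good prime $p$, Lemma \ref{Subspaces}(b) and Propositions \ref{Isospectral} and \ref{Distinct} give at least $p^a$ isospectral, pairwise non-isometric covers of $M$. The order formula for finite groups of Lie type \cite[\S 11]{Steinberg} gives $\abs{\Gb(\F_q)}\leq(q+1)^N$, so these covers have degree at most
\[ \abs{Q}=q^N\abs{\Gb(\F_q)}\leq p^{3mN}. \]
Given $t$, define $x$ by $t=x^{3mN}\vol(M)$. When $t$ is large, the prime number theorem for arithmetic progressions provides a good prime in $[x/2,x]$. Thus $\SD_X(t)\geq(x/2)^a$, and this exceeds $t^r$ for large $t$. \qed

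\paragraph{Proof of Theorem \ref{HypGrowth}.}

We start from the same lattices as \cite{McR}. For these $X$ there is a torsion free, cocompact, non-arithmetic lattice $\Lambda$ in $\Isom(X)$ that maps onto a free group of rank two; see \cite{GPS} and \cite{Lubotzky} for the real case and \cite{Livne} for the complex case. By Margulis' theorem \cite[Ch.~IX]{Margulis}, a non-arithmetic lattice has finite index in its commensurator in $\Isom(X)$. Call this index $C$.\smallskip

\nid Now let $q=2^{2k}$. The affine group $\F_q\rtimes\F_q^\times$ is generated by the translation by $1$ and a generator of $\F_q^\times$, so it is a quotient of $\Lambda$. Its non-trivial translations are all conjugate. Hence the $k$--dimensional subspaces $V$ of $\F_q$, of which there are at least $2^{k^2}$, are pairwise almost conjugate. Their preimages $\Lambda_V$ are distinct subgroups of index less than $16^k$, and they define isospectral covers. An isometry of $X$ that conjugates $\Lambda_V$ to $\Lambda_W$ commensurates $\Lambda$, so for each $V$ there are at most $16^kC$ such $W$. Consequently
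\[ \SD_X\bigl(16^k\vol(\Lambda\backslash X)\bigr)\geq \frac{2^{k^2}}{16^kC}. \]
The theorem follows on taking the largest $k$ with $16^k\vol(\Lambda\backslash X)\leq t$. \qed

\section{Isospectral towers}\label{TowerSection}

\nid The towers come from varying the auxiliary level $3^i$.

\paragraph{Proof of Theorem \ref{Towers}.}

Take $\ell=11$, a good prime $p\geq n$, and pairwise non-proportional planes $V_1,\dots,V_n$ in $\F_q$. These choices and the choice of $e$ do not depend on $i$. Write $\Gamma^{(i)}$ and $\Gamma^{(i)}_V$ for the groups $\Gamma$ and $\Gamma_V$ of level $3^i$. For each $V$, the groups
\[ \Gamma^{(1)}_V\supset\Gamma^{(2)}_V\supset\Gamma^{(3)}_V\supset\cdots \]
have finite index in $\Gamma^{(1)}$ and trivial intersection, so they define an infinite tower of finite covers of $\Gamma^{(1)}\backslash X$. For each $i$, Propositions \ref{Isospectral} and \ref{Distinct} show that the quotients of $X$ by $\Gamma^{(i)}_{V_1},\dots,\Gamma^{(i)}_{V_n}$ are pairwise isospectral and pairwise non-isometric. Passing to a subsequence of the levels makes every step of every tower a proper cover. \qed

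\end{document}
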